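# A short proof of the Fu–Straube compactness theorem for convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Straube proved that the $\bar\partial$-Neumann operator $N_q$ of a bounded convex domain is compact exactly when the boundary contains no $q$-dimensional complex variety. We give a short proof, for all $q$ and with no boundary regularity. Compactness follows from Hörmander's $L^2$ theorem, with a weight built from finitely many convex quadratic polynomials. Noncompactness is detected by exponentials of a linear function.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded convex domain. Write $Z_q$ for the Hilbert space of $\bar\partial$-closed forms in $L^2_{(0,q)}(\Omega)$. For $1\le q\le n$, let $N_q$ be the bounded inverse of $\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ on $L^2_{(0,q)}(\Omega)$. A *solution operator* is a bounded linear map $T:Z_q\to L^2_{(0,q-1)}(\Omega)$ with $\bar\partial Tf=f$. An *affine variety* is a nonempty relatively open subset of a complex affine subspace.

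**Theorem** (Fu–Straube [FS98]). *Let $\Omega\subset\mathbb C^n$ be a bounded convex domain and $1\le q\le n$. The following are equivalent.*

1. *There is a compact solution operator for $\bar\partial$ on $(0,q)$-forms.*
2. *$b\Omega$ contains no affine variety of dimension $\ge q$.*
3. *$b\Omega$ contains no analytic variety of dimension $\ge q$.*
4. *$N_q$ is compact.*

### Previous proofs

When $b\Omega$ contains no analytic disc, compactness was known from work of Catlin [C84], Sibony [Si87] and Henkin–Iordan [HI97]. I know of two proofs of the full theorem. The first is the original one; see [FS01] and [St10, §4.9] for accounts that also cover locally convexifiable domains. The second is due to Zimmer [Z21, §4.1], who extends it to domains of bounded intrinsic geometry. The table lists what each proof needs.

| Step | Fu–Straube | Zimmer | This paper |
|---|---|---|---|
| Constructing weights | Peak sets by induction on dimension, the Glicksberg and Oka–Weil theorems, Choquet theory, Edwards' theorem | Frankel's affine normalization and Bergman metric estimates, a gradient bound for the Bergman potential | A quadratic polynomial and a separating hyperplane |
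| From weights to compactness | Cited: Catlin's estimate and Straube's regularization for nonsmooth domains [St97] | Cited: McNeal's compactness theorem [M02] | Proved from Hörmander's theorem and Rellich's lemma |
| Noncompactness | The Ohsawa–Takegoshi theorem, localization and blow-up of the Bergman kernel | Frankel's theorems, estimates for the Bergman kernel and metric | The functions $e^{-jL}$ with $L$ linear |

### What is new

The theorem is not new. To my knowledge, the following two arguments for it are.

* **Quadratic weights (§3).** At a boundary point we take a multiple of the squared distance to the affine span of its face, and add an affine function. The resulting global weight is smooth and convex on all of $\mathbb C^n$. It can therefore be put directly into Hörmander's theorem, and no compactness criterion has to be quoted.
* **Exponential test functions (§5).** If $0\in b\Omega$ and $\operatorname{Re}L>0$ on $\Omega$, then $e^{-jL}$ has a fixed fraction of its $L^2$ mass in $\frac12\Omega$. This observation replaces the extension theorem and all Bergman kernel estimates.

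In addition, one integral replaces the induction that passes from analytic to affine varieties (§6).

Several ideas are inherited. Bounded weights with large Hessian are due to Catlin [C84]. Our separation argument is a finite-dimensional counterpart of the duality used in [Si87, FS98]. The forms $f\,d\bar z_1\wedge\dots\wedge d\bar z_q$, the dilation by $\frac12$ and the averaging along the variety come from [FS98, §4], which draws on ideas of Catlin and Diederich–Pflug. Identity (4.2) is a form of Range's formula [R84].

## 2. Standard facts

We write $\|\cdot\|$ for the $L^2$ norm on $\Omega$, $\|\cdot\|_E$ for the $L^2$ norm on $E$, and $\rightharpoonup$ for weak convergence. A bounded operator between Hilbert spaces is compact if and only if it maps weakly null sequences to null sequences, and if and only if its adjoint is compact.

**Convexity.** We use separation by hyperplanes in finite dimensions, the compactness of the convex hull of a compact set, and the inclusion $\frac12\Omega+\frac12\overline\Omega\subset\Omega$. This inclusion gives
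$$
p\in b\Omega,\quad p\pm v\in\overline\Omega\quad\Longrightarrow\quad p\pm v\in b\Omega. \tag{2.1}
$$

**Hörmander's theorem.** The complex Hessian of a smooth real function $\varphi$ is
$$
H_\varphi(w)=\sum_{j,k}\frac{\partial^2\varphi}{\partial z_j\partial\bar z_k}w_j\bar w_k=\tfrac14\left(D_w^2\varphi+D_{iw}^2\varphi\right),
$$
where $D_w$ is the real directional derivative. Let $\sigma_q(\varphi)$ be the sum of its $q$ smallest eigenvalues. Equivalently, $\sigma_q(\varphi)$ is the minimum of $\sum_{k=1}^qH_\varphi(e_k)$ over Hermitian orthonormal systems $e_1,\dots,e_q$.

> **(H)** Let $\Omega$ be bounded and pseudoconvex. Let $\varphi$ be smooth and plurisubharmonic on $\mathbb C^n$, with $\sigma_q(\varphi)\ge M>0$. For every $f\in Z_q$ there is $u$ with $\bar\partial u=f$ and
> $$\int_\Omega|u|^2e^{-\varphi}\le\frac1M\int_\Omega|f|^2e^{-\varphi}.$$

This is the basic $L^2$ existence theorem [H65], on which the existence of $N_q$ already rests. It needs no boundary regularity. For this formulation see [D82, Théorème 4.1] or [D12, Ch. VIII, §6], applied to the trivial line bundle and the form $dz_1\wedge\dots\wedge dz_n\wedge f$.

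**Interior ellipticity.**

> **(E)** If $f_j\in Z_q\cap\operatorname{Dom}\bar\partial^*$, $f_j\rightharpoonup0$, and $\|\bar\partial^*f_j\|$ is bounded, then $\|f_j\|_K\to0$ for every compact $K\subset\Omega$.

Indeed, compactly supported forms satisfy $\|\nabla g\|^2=4(\|\bar\partial g\|^2+\|\bar\partial^*g\|^2)$. Apply this to $g=\chi f_j$, with a cutoff $\chi$ equal to $1$ on $K$, and use Rellich's lemma.

Finally, the definition of $N_q$ gives
$$
\|\bar\partial N_qv\|^2+\|\bar\partial^*N_qv\|^2=\langle v,N_qv\rangle. \tag{2.2}
$$
In particular, $\bar\partial N_q$ and $\bar\partial^*N_q$ are bounded.

## 3. The weight

**Lemma.** *Assume (2). For every $M>0$ there is a smooth convex function $\varphi$ on $\mathbb C^n$ such that*
$$
\varphi<0\ \text{ on }\overline\Omega,\qquad \varphi>-1\ \text{ on }b\Omega,\qquad \sigma_q(\varphi)\ge M\ \text{ on }\mathbb C^n.
$$

*Proof.* **One boundary point.** Fix $p\in b\Omega$. The set
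$$
F=\{v:\ p+v\in\overline\Omega\ \text{ and }\ p-v\in\overline\Omega\}
$$
is convex and symmetric, so it contains a neighborhood of $0$ in its real linear span $V$. By (2.1), $p+F\subset b\Omega$. Hence, by (2), the complex subspace $V\cap iV$ has dimension less than $q$.

Let $P$ be the real orthogonal projection onto $V^\perp$, and put
$$
Q(z)=A\,|P(z-p)|^2,\qquad A>0.
$$
Then $H_Q(w)=\frac A2\left(|Pw|^2+|P(iw)|^2\right)$ is nonnegative, with null space $V\cap iV$. So fewer than $q$ of its eigenvalues vanish, and we can fix $A$ so large that $\sigma_q(Q)\ge M$.

Suppose that $p=\sum t_kx_k$ is a convex combination with $x_k\in\overline\Omega$ and all $t_k>0$. Both points
$$
p+t_k(x_k-p)=(1-t_k)p+t_kx_k,\qquad p-t_k(x_k-p)=t_kp+\sum_{l\ne k}t_lx_l
$$
lie in $\overline\Omega$. Thus $x_k-p\in V$, and $Q(x_k)=0$ for every $k$.

It follows that $(p,1)$ is not in the convex hull of the compact graph $\{(z,Q(z)):z\in\overline\Omega\}\subset\mathbb C^n\times\mathbb R$. Strict separation gives a real affine function $\ell$ and a real number $b$ with
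$$
\ell(z)+bQ(z)<0<\ell(p)+b\qquad(z\in\overline\Omega).
$$
Taking $z=p$ shows that $b>0$. The convex quadratic polynomial $\psi=Q+\ell/b$ therefore satisfies
$$
\psi<0\ \text{ on }\overline\Omega,\qquad\psi(p)>-1,\qquad\sigma_q(\psi)\ge M.
$$

**The whole boundary.** Since $b\Omega$ is compact, there are finitely many such polynomials $\psi_1,\dots,\psi_m$ with $\max_k\psi_k>-1$ on $b\Omega$. For $t>0$ put
$$
\varphi=\frac1t\log\sum_{k=1}^m e^{t\psi_k},\qquad\text{so that}\qquad \max_k\psi_k\le\varphi\le\max_k\psi_k+\frac{\log m}{t}.
$$
For large $t$, the first two required inequalities hold.

Let $\theta_k=e^{t(\psi_k-\varphi)}$, so that $\theta_k>0$ and $\sum\theta_k=1$. Differentiating along any real line and using Cauchy–Schwarz, we get
$$
\varphi''=\sum\theta_k\psi_k''+t\Big(\sum\theta_k(\psi_k')^2-\big(\sum\theta_k\psi_k'\big)^2\Big)\ge\sum\theta_k\psi_k''.
$$
Hence $\varphi$ is convex and $H_\varphi\ge\sum\theta_kH_{\psi_k}$. Summing over any orthonormal system $e_1,\dots,e_q$ gives $\sigma_q(\varphi)\ge M$. ∎

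## 4. Compactness: (2) ⇒ (4) ⇒ (1)

For $f\in Z_q$, let $S_qf$ be the solution of $\bar\partial u=f$ of least norm, that is, the solution orthogonal to $Z_{q-1}$. By (H) with $\varphi=|z|^2$, this defines a bounded linear operator $S_q:Z_q\to L^2_{(0,q-1)}(\Omega)$.

**(2) implies that $S_q$ is compact.** Given $M$, take $\varphi$ from the Lemma. The set $K=\{z\in\overline\Omega:\varphi(z)\le-1\}$ is a compact subset of $\Omega$. For $f\in Z_q$, let $u$ be the solution given by (H). Since $e^{-\varphi}\ge1$ on $\Omega$ and $e^{-\varphi}\le e$ on $\Omega\setminus K$,
$$
\|S_qf\|^2\le\|u\|^2\le\frac1M\int_\Omega|f|^2e^{-\varphi}\le\frac eM\|f\|^2+C_M\|f\|_K^2. \tag{4.1}
$$

Now let $v_j\rightharpoonup0$ in $L^2_{(0,q-1)}(\Omega)$, and put $f_j=S_q^*v_j\in Z_q$. Then $f_j\rightharpoonup0$, and both sequences are bounded. For every $(0,q-1)$-form $w\in\operatorname{Dom}\bar\partial$, the least norm property gives
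$$
|\langle f_j,\bar\partial w\rangle|=|\langle v_j,S_q\bar\partial w\rangle|\le\|v_j\|\,\|w\|.
$$
So $f_j\in\operatorname{Dom}\bar\partial^*$ and $\|\bar\partial^*f_j\|\le\|v_j\|$. By (E) and (4.1),
$$
\limsup_j\|S_qf_j\|^2\le\frac eM\sup_j\|f_j\|^2\qquad\text{for every }M.
$$
Thus $S_qf_j\to0$, and so $\|f_j\|^2=\langle v_j,S_qf_j\rangle\to0$. This proves that $S_q^*$, and hence $S_q$, is compact.

**(2) ⇒ (4).** Condition (2) for $q$ implies condition (2) for $q+1$. So $S_{q+1}$ is also compact, where $S_{n+1}=0$. Every $(0,q)$-form $u\in\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$ satisfies
$$
u=S_q^*\bar\partial^*u+S_{q+1}\bar\partial u. \tag{4.2}
$$
Indeed, the second term is by definition the projection of $u$ onto $Z_q^\perp$. The first is its projection onto $Z_q$, because $\langle S_q^*\bar\partial^*u,f\rangle=\langle u,\bar\partial S_qf\rangle=\langle u,f\rangle$ for $f\in Z_q$. Therefore
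$$
N_q=S_q^*(\bar\partial^*N_q)+S_{q+1}(\bar\partial N_q).
$$
The operators in parentheses are bounded by (2.2), so $N_q$ is compact. ∎

**(4) ⇒ (1).** If $N_q$ is compact, then (2.2) shows that $\bar\partial^*N_q$ is compact. It is a solution operator: for $f\in Z_q$, the form $f-\bar\partial\bar\partial^*N_qf=\bar\partial^*\bar\partial N_qf$ lies in both $Z_q$ and $Z_q^\perp$, so it vanishes. ∎

## 5. Noncompactness: (1) ⇒ (2)

Suppose that (2) fails. After a translation and a unitary change of coordinates, $2B\subset b\Omega$ for some ball $B=\{\zeta\in\mathbb C^q\times\{0\}:|\zeta|<r\}$. Then $0\in b\Omega$ and $\frac12\Omega+B\subset\Omega$. Put $\omega=d\bar z_1\wedge\dots\wedge d\bar z_q$.

**A lower bound for solutions.** We claim that there is a constant $C$ such that
$$
\|f\|_{\frac12\Omega}\le C\|u\|\qquad\text{whenever $f\in L^2(\Omega)$ is holomorphic and }\bar\partial u=f\omega. \tag{5.1}
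$$
Comparing coefficients of $\omega$ gives $f=\sum_{k\le q}\partial u_k/\partial\bar z_k$, where each $u_k$ is, up to sign, a coefficient of $u$. Fix a radial $\eta\in C_c^\infty(B)$ with integral $1$, and convolve in the first $q$ variables:
$$
(g*\eta)(z)=\int_Bg(z-\zeta)\,\eta(\zeta)\,dV(\zeta),\qquad z\in\tfrac12\Omega.
$$
This uses only values of $g$ in $\Omega$. By the mean value property and integration by parts,
$$
f=f*\eta=\sum_{k\le q}u_k*\frac{\partial\eta}{\partial\bar\zeta_k}
$$
as distributions on $\frac12\Omega$. Minkowski's inequality gives (5.1) with $C=\sum_k\|\partial\eta/\partial\bar\zeta_k\|_{L^1(B)}$.

**The test functions.** A supporting hyperplane at $0$ gives a complex linear function $L$ with $\operatorname{Re}L>0$ on $\Omega$. Put
$$
f_j=e^{-jL}/\|e^{-jL}\|,\qquad j=1,2,\dots
$$
For $z\in\Omega$ we have $|f_j(z/2)|\ge|f_j(z)|$. Therefore
$$
\|f_j\|^2_{\frac12\Omega}=4^{-n}\int_\Omega|f_j(z/2)|^2\,dV(z)\ge4^{-n}. \tag{5.2}
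$$

On the other hand, $f_j\rightharpoonup0$. To see this, let $K\subset\Omega$ be compact and choose $\delta>0$ with $\operatorname{Re}L\ge2\delta$ on $K$. The open set $U=\Omega\cap\{\operatorname{Re}L<\delta\}$ is nonempty because $0\in b\Omega$, and $\|e^{-jL}\|\ge e^{-j\delta}\operatorname{vol}(U)^{1/2}$. Hence
$$
\sup_K|f_j|\le e^{-j\delta}\operatorname{vol}(U)^{-1/2}\to0.
$$
Since $\|f_j\|=1$, weak convergence follows.

So the forms $f_j\omega\in Z_q$ tend weakly to $0$. By (5.1) and (5.2), every solution operator $T$ satisfies $\|T(f_j\omega)\|\ge2^{-n}/C$ for all $j$. Thus no solution operator is compact. ∎

## 6. Analytic and affine varieties: (2) ⇔ (3)

The implication (3) ⇒ (2) is trivial. Conversely, suppose that $b\Omega$ contains an analytic variety of dimension $\ge q$. A chart at a regular point gives a holomorphic map $h$ from the unit ball of $\mathbb C^q$ into $b\Omega$, with $h'(0)$ injective. For $|\zeta|<1$, integrating the Taylor series against the Fejér kernel $1+\cos\theta$ gives
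$$
h(0)+\tfrac12h'(0)\zeta=\frac1{2\pi}\int_0^{2\pi}h(e^{i\theta}\zeta)\,(1+\cos\theta)\,d\theta.
$$
The right side is an average of points of $\overline\Omega$ with respect to a probability measure, so it lies in $\overline\Omega$. The same holds with $-\zeta$ in place of $\zeta$. By (2.1), the $q$-dimensional affine variety $\{h(0)+\frac12h'(0)\zeta:|\zeta|<1\}$ lies in $b\Omega$, so (2) fails.

This completes the proof of the Theorem. ∎

**Remark.** The proof also recovers two supplements in [FS98, §5]. First, the functions $1+\varphi$ from the Lemma show that (2) implies Catlin's property $(P_q)$, and that the weights can be taken convex and real analytic on $\mathbb C^n$. Second, §5 shows that when (2) fails, compactness already fails on forms with holomorphic coefficients.

## References

[C84] D. Catlin, Global regularity of the $\bar\partial$-Neumann problem, *Proc. Sympos. Pure Math.* 41 (1984), 39–49.

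[D82] J.-P. Demailly, Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète, *Ann. Sci. École Norm. Sup.* (4) 15 (1982), 457–511.

[D12] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.

[FS98] S. Fu and E. J. Straube, Compactness of the $\bar\partial$-Neumann problem on convex domains, *J. Funct. Anal.* 159 (1998), 629–641; arXiv:math/9711201.

[FS01] S. Fu and E. J. Straube, Compactness in the $\bar\partial$-Neumann problem, in *Complex Analysis and Geometry*, de Gruyter, 2001, 141–160; arXiv:math/9912122.

[HI97] G. M. Henkin and A. Iordan, Compactness of the Neumann operator for hyperconvex domains with non-smooth B-regular boundary, *Math. Ann.* 307 (1997), 151–168.

[H65] L. Hörmander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, *Acta Math.* 113 (1965), 89–152.

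[M02] J. D. McNeal, A sufficient condition for compactness of the $\bar\partial$-Neumann operator, *J. Funct. Anal.* 195 (2002), 190–205.

[R84] R. M. Range, The $\bar\partial$-Neumann operator on the unit ball in $\mathbb C^n$, *Math. Ann.* 266 (1984), 449–456.

[Si87] N. Sibony, Une classe de domaines pseudoconvexes, *Duke Math. J.* 55 (1987), 299–319.

[St97] E. J. Straube, Plurisubharmonic functions and subellipticity of the $\bar\partial$-Neumann problem on non-smooth domains, *Math. Res. Lett.* 4 (1997), 459–467.

[St10] E. J. Straube, *Lectures on the $L^2$-Sobolev Theory of the $\bar\partial$-Neumann Problem*, European Mathematical Society, 2010.

[Z21] A. Zimmer, Compactness of the $\bar\partial$-Neumann problem on domains with bounded intrinsic geometry, *J. Funct. Anal.* 281 (2021); arXiv:2008.05953.
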